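\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ll}{\boldsymbol\Lambda}
\newcommand{\Lu}{\Ll^{\!*}}
\DeclareMathOperator{\Hom}{Hom}

\title[The integral cohomology of smooth toric varieties]
  {A direct computation of the integral cohomology \\ of smooth toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Franz, the integral cohomology of a smooth toric variety,
  as a module over the homology of the torus, is the Koszul homology
  of its Stanley--Reisner ring. We prove this by writing down a single chain
  map. It is built from the multiplication on the affine charts, and the
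  Mayer--Vietoris sequence shows that it is a quasi-isomorphism.
  The same formula yields Franz's theorems on the cup product for toric
  subvarieties of~$(\mathbf P^1)^r$ and on the formality of the Borel
  construction.
\end{abstract}

\maketitle

\section{Introduction}

Consider a regular fan~$\Sigma$ for a lattice~$N$ of rank~$r$, and write
$X=X_\Sigma$ for the smooth complex toric variety it defines. We do not require
$X$ to be compact. Since the torus~$T=N\otimes\C^*$ acts on~$X$, the exterior
algebra~$\Ll=\bigwedge N=H(T)$ acts on~$H^*(X)$. Chains and homology will have
integer coefficients. Cochains and cohomology will have coefficients in any
commutative ring~$R$ with unit, the case of main interest being $R=\Z$.

Take a basis~$(x_i)$ of~$N$, and let $(\xi_i)$ be the dual basis. The~$\xi_i$
generate the exterior algebra~$\Lu=H^*(T)$, on which $\Ll$ acts by contraction.
They also define linear elements of the Stanley--Reisner ring~$R[\Sigma]$.
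(Section~\ref{preliminaries} recalls this, as well as the action of~$\Ll$ on the
normalised singular cochains~$C^*(X)$.) Our purpose is to give a short proof
of the following result of Franz~\cite[Thm.~1.2]{Franz:03}.

\begin{theorem}\label{module}
  There is a quasi-isomorphism of differential $\Ll$-modules from~$C^*(X)$ to
  \begin{equation}\label{koszul}
    \Lu\otimes R[\Sigma],
    \qquad
    d(\alpha\otimes f)=\sum_{i=1}^r x_i\cdot\alpha\otimes\xi_i f.
  \end{equation}
  In particular, this complex computes $H^*(X)$ together with its $\Ll$-action.
\end{theorem}

The idea is as follows. Each affine chart~$X_\sigma$ is a commutative monoid, so
that its chains can be multiplied. The generator of a ray~$\rho$ is represented
by a $1$-cycle in~$T$, which bounds a $2$-chain~$b_\rho$ in~$X_\rho$.
The chains
\[
  \prod_\rho \frac{b_\rho^{\,m_\rho}}{m_\rho!},
\]
where $\rho$ runs through the rays of a cone, are integral. Under the boundary
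operator they behave exactly like the $\Ll$-basis of the complex dual
to~\eqref{koszul}. This defines a chain map, which can be tested one chart at
a time.

Two further results of Franz~\cite[Thms.~1.3 and~1.1]{Franz:03} come out of the
same formula. They play no part in the proof of Theorem~\ref{module}.

\begin{theorem}\label{algebra}
  If $X$ is an open toric subvariety of~$(\mathbf P^1)^r$, then the map in
  Theorem~\ref{module} can be chosen multiplicative for the componentwise product
  on~$\Lu\otimes R[\Sigma]$.
\end{theorem}

For general~$X$ this product does not give the cup
product~\cite[Ex.~1.1]{Franz:21}.

\begin{theorem}\label{formal}
  For the Borel construction~$X_T=(ET\times X)/T$, the differential algebras
  $C^*(X_T)$ and~$R[\Sigma]$ are quasi-isomorphic.
\end{theorem}

Theorem~\ref{formal} was also found by Notbohm and Ray~\cite{NotbohmRay:05}.

The earlier proofs of Theorem~\ref{module} that we know of pass through
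equivariant cohomology. The one in~\cite{Franz:03} establishes a formality result
for the Cox construction of~$X$, returns to ordinary chains by Koszul duality and
descends to~$X$ by Moore's theorem. The proof in~\cite{Franz:06} rests on
formality, too. So does the later derivation of the additive statement
in~\cite[Prop.~6.2]{Franz:21}, which uses bar constructions and the
Eilenberg--Moore theorem; compare also Panov's sketch~\cite{Panov:15}.
For open toric subvarieties of~$\C^r$ there is a cellular proof, due to Baskakov,
Buchstaber and Panov~\cite{BBP:04}. Over~$\Q$ one can appeal to the formality of
diagrams of tori, see Solomadin--Touz\'e~\cite{SolomadinTouze:26}.
Our proof of Theorem~\ref{module} takes place in~$X$ itself. It needs no Cox or
Borel construction, no formality theorem and no spectral sequence.

The closest precursor of our argument is~\cite[Prop.~5.1]{Franz:03}. There Franz
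uses products of divided powers of $2$-chains in~$T$ to pass from one choice of
representing loops to another. We have taken this device from him, along with
the complex~$K(\Sigma)$, the map~$\phi$ and the reduction to affine charts.
What we add is the observation that, once the $2$-chains are allowed to lie in the
monoids~$X_\rho$, the device proves the whole theorem. Algebraically it is the
familiar process of killing cycles by divided power variables
(Cartan~\cite{Cartan:55}, Tate~\cite{Tate:57}). Monoid structures on charts
are used for a different purpose by Franz and Fu~\cite[Sec.~3]{FranzFu:21}.

\section{Preliminaries}\label{preliminaries}

The facts on toric varieties that we need can be found
in~\cite[Secs.~1.3, 1.4 and~2.1]{Fulton:93}. Fans are finite and non-empty, and
we identify a cone with the fan of its faces. Subfans of~$\Sigma$ define open
subsets of~$X$, compatibly with unions and intersections. The points of the
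chart~$X_\sigma$ are the monoid homomorphisms
$\sigma^\vee\cap N^*\to(\C,\cdot)$. Pointwise multiplication therefore makes
$X_\sigma$ a commutative topological monoid. It contains $X_\tau$ as a submonoid
for each face~$\tau$ of~$\sigma$. In particular it contains~$T$, which acts by
multiplication.

Let $x_\rho\in N$ be the primitive generator of the ray~$\rho$. Regularity means
that the generators of the rays of any~$\sigma\in\Sigma$ form a basis of a direct
summand~$N_\sigma$ of~$N$. If $N=N_\sigma\oplus N'$ and $T'\subset T$ is the
subtorus with lattice~$N'$, then
\begin{equation}\label{chart}
  X_\sigma\cong\C^{\dim\sigma}\times T'.
\end{equation}
Here the one-parameter subgroups~$x_\rho$ correspond to the subgroups~$\C^*$
of the factors~$\C$.

Let $m=(m_\rho)$ be a family of non-negative integers indexed by the rays
of~$\Sigma$. We call $m$ \emph{admissible} if the~$\rho$ with~$m_\rho>0$ are the
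rays of a cone~$\sigma(m)\in\Sigma$. We write $m-\rho$ for the family with
$m_\rho$ lowered by~$1$. The ring~$R[\Sigma]$ is the quotient of the polynomial
ring on variables~$\xi_\rho$ of degree~$2$ by the monomials~$\xi^m$ with $m$ not
admissible. In~\eqref{koszul}, $\xi_i$ acts as multiplication
by~$\sum_\rho\xi_i(x_\rho)\,\xi_\rho$.
Let $\Z(\Sigma)$ be the free abelian group on symbols~$y_m$ of
degree~$2\sum_\rho m_\rho$, where $m$ is admissible. Its graded dual with values
in~$R$ is~$R[\Sigma]$, with $(\xi^m)$ as the dual basis.

\smallbreak

The normalised singular chain complex~$C(Y)$ of a space~$Y$ is free on the
non-degenerate simplices. For a commutative topological monoid~$M$, the shuffle
map turns $C(M)$ into a graded commutative differential algebra, naturally
in~$M$ \cite[\S\S5--6]{EilenbergMacLane:53}. Elements of odd degree square to zero
since there is no torsion. The next lemma is classical, see~\cite{Cartan:55}.

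\begin{lemma}\label{divided}
  For $b\in C_2(M)$ and~$k\ge0$, the chain~$b^{[k]}=b^k/k!$ is integral.
  For~$k\ge1$ one has $d\,b^{[k]}=db\cdot b^{[k-1]}$.
\end{lemma}

\begin{proof}
  In $C(M)\otimes\Q$ we have
  $(b\pm b')^{[k]}=\sum_{i+j=k}(\pm1)^j\,b^{[i]}\,b'^{[j]}$, so we may assume
  that $b$ is a single simplex. By the definition of the shuffle map,
  \[
    b^k=\sum\operatorname{sgn}(I_1,\dots,I_k)\,
      (b\circ p_{I_1})\cdots(b\circ p_{I_k}).
  \]
  The sum is over the ordered partitions of~$\{1,\dots,2k\}$ into pairs, each
  pair being listed in increasing order. The affine
  map~$p_I\colon\Delta^{2k}\to\Delta^2$ sends the vertex~$j$ to the
  vertex~$\#\{i\in I:i\le j\}$, and the product on the right is pointwise.
  The symmetric group~$S_k$ acts freely on the partitions by reordering the pairs.
  This changes neither the sign, as pairs have even length, nor the simplex,
  as $M$ is commutative. Hence $k!$ divides~$b^k$.
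  The second claim is the Leibniz rule divided by~$k!$.
\end{proof}

Represent each~$x_i\in N=H_1(T)$ by a loop~$c_i$ in~$T$ based at~$1$.
The assignment~$x_i\mapsto c_i$ extends to a morphism of differential algebras
\[
  \phi\colon\Ll\to C(T),
\]
where $\Ll$ has zero differential. It induces the canonical isomorphism
$\bigwedge N=H(T)$, which is natural in the torus. Through~$\phi$, the algebra~$\Ll$
acts on~$C(X)$. On~$C^*(X)=\Hom(C(X),R)$, the differential and the action
of~$x\in N$ are the transposes of those on~$C(X)$. We form transposes without extra
signs, so that for~$X=T$ the induced action on~$\Lu$ is the contraction
$(x\cdot\alpha)(a)=\alpha(x\wedge a)$.

\smallbreak

We finally record the usual Mayer--Vietoris induction. Suppose that each
subfan~$\Sigma'\subset\Sigma$ is assigned a subcomplex~$A(\Sigma')$ of a
complex~$A(\Sigma)$ and an open subset~$Y_{\Sigma'}$ of a space~$Y_\Sigma$.
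Suppose also that both assignments preserve intersections, and that they take
unions of subfans to sums and to unions, respectively.

\begin{lemma}\label{gluing}
  Let $F\colon A(\Sigma)\to C(Y_\Sigma)$ be a chain map sending
  each~$A(\Sigma')$ into~$C(Y_{\Sigma'})$. If $A(\sigma)\to C(Y_\sigma)$ is a
  quasi-isomorphism for all~$\sigma\in\Sigma$, then so is~$F$.
\end{lemma}

\begin{proof}
  We use induction on the number of cones. If $\Sigma$ has only one maximal cone,
  there is nothing to prove. Otherwise it is the union of two proper
  subfans~$\Sigma'$ and~$\Sigma''$, and $F$ maps the first of the exact sequences
  \begin{gather*}
    0\to A(\Sigma'\cap\Sigma'')\to A(\Sigma')\oplus A(\Sigma'')
      \to A(\Sigma)\to0,\\
    0\to C(Y_{\Sigma'\cap\Sigma''})\to C(Y_{\Sigma'})\oplus C(Y_{\Sigma''})
      \to C(Y_{\Sigma'})+C(Y_{\Sigma''})\to0
  \end{gather*}
  to the second. By induction and the five lemma, the map between the last terms is
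  a quasi-isomorphism. So is the inclusion of~$C(Y_{\Sigma'})+C(Y_{\Sigma''})$
  into~$C(Y_\Sigma)$, because the two sets form an open
  cover~\cite[Prop.~2.21]{Hatcher:02}.
\end{proof}

\section{Proof of Theorem~\protect\ref{module}}\label{proof-module}

Consider the differential $\Ll$-module
\begin{equation}\label{K}
  K(\Sigma)=\Ll\otimes\Z(\Sigma),
  \qquad
  d(a\otimes y_m)=\sum_{m_\rho>0}x_\rho\wedge a\otimes y_{m-\rho}.
\end{equation}
Its dual with values in~$R$ is the differential $\Ll$-module~\eqref{koszul}.
Indeed, left multiplication by~$x\in N$ transposes to contraction, and the
differential transposes to
\[
  \alpha\otimes f\mapsto\sum_\rho x_\rho\cdot\alpha\otimes\xi_\rho f
  =\sum_{i=1}^r x_i\cdot\alpha\otimes\sum_\rho\xi_i(x_\rho)\,\xi_\rho f.
\]

By~\eqref{chart}, the class~$x_\rho\in H_1(T)$ vanishes in~$H_1(X_\rho)$.
For each ray we can therefore pick a chain
\begin{equation}\label{b}
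  b_\rho\in C_2(X_\rho)
  \qquad\text{with}\qquad
  d\,b_\rho=\phi(x_\rho).
\end{equation}
No compatibility between these choices is required. For admissible~$m$ we form the
product
\[
  b^{[m]}=\prod_{m_\rho>0}b_\rho^{[m_\rho]}
\]
in the algebra~$C(X_{\sigma(m)})$, and we regard it as a chain in~$X$.

\begin{proposition}\label{main}
  The map
  \[
    \Phi\colon K(\Sigma)\to C(X),
    \qquad
    a\otimes y_m\mapsto\phi(a)\cdot b^{[m]}
  \]
  is a quasi-isomorphism of differential $\Ll$-modules.
\end{proposition}

\begin{proof}
  The map is $\Ll$-linear because $\phi$ is multiplicative. It commutes with the
  differentials: by Lemma~\ref{divided} and~\eqref{b} we have,
  in~$C(X_{\sigma(m)})$,
  \[
    d\bigl(\phi(a)\,b^{[m]}\bigr)
    =(-1)^{|a|}\sum_{m_\rho>0}\phi(a)\,\phi(x_\rho)\,b^{[m-\rho]}
    =\sum_{m_\rho>0}\phi(x_\rho\wedge a)\,b^{[m-\rho]}.
  \]

  For a subfan~$\Sigma'$, the subcomplex~$K(\Sigma')$ is the direct sum of
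  the~$\Ll\otimes y_m$ with~$\sigma(m)\in\Sigma'$, and $\Phi$ sends it
  into~$C(X_{\Sigma'})$. By Lemma~\ref{gluing} it is thus enough to treat a single
  cone~$\sigma$, say with rays~$\rho_1$,~\dots,~$\rho_k$.

  Write $N=N_\sigma\oplus N'$. Since the~$x_{\rho_j}$ are a basis of~$N_\sigma$,
  we get an isomorphism of complexes
  \[
    K(\sigma)\cong K_1\otimes\dots\otimes K_k\otimes{\textstyle\bigwedge}N'.
  \]
  Here $\bigwedge N'$ has zero differential, and $K_j$ has the basis $y_n$,
  $x_{\rho_j}y_n$ ($n\ge0$) with $d\,y_0=0$ and $d\,y_{n+1}=x_{\rho_j}y_n$.
  So $K_j$ is the direct sum of~$\Z y_0$ and a contractible complex. It follows
  that the inclusion $\bigwedge N'\to K(\sigma)$, $a\mapsto a\otimes y_0$, is a
  quasi-isomorphism. Its composition with~$\Phi$ is the restriction of~$\phi$,
  which in homology gives the map
  \[
    {\textstyle\bigwedge}N'=H(T')\to H(T)\to H(X_\sigma)
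  \]
  induced by the inclusions. This is an isomorphism by~\eqref{chart}.
  Hence $K(\sigma)\to C(X_\sigma)$ is a quasi-isomorphism.
\end{proof}

A quasi-isomorphism between non-negatively graded complexes of free abelian groups
is a chain homotopy equivalence. The
transpose~$\Phi^*\colon C^*(X)\to\Lu\otimes R[\Sigma]$ is therefore a
quasi-isomorphism for any~$R$. As it is $\Ll$-linear, Theorem~\ref{module} is
proved.

\section{Proof of Theorem~\protect\ref{algebra}}

Let $\Delta$ be the Alexander--Whitney diagonal, whose transpose is the cup product.
The shuffle map~$C(Y)\otimes C(Y')\to C(Y\times Y')$ is a morphism of
coalgebras~\cite[\S17]{EilenbergMoore:66}. Consequently,
$\Delta\colon C(M)\to C(M)\otimes C(M)$ is multiplicative for any commutative
topological monoid~$M$. Call $c\in C(M)$ \emph{primitive} if
$\Delta c=c\otimes1+1\otimes c$. Loops at~$1$ are primitive. So is a
$2$-simplex~$s$ whose edges $\partial_1s$ and~$\partial_2s$ are constant at~$1$,
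for the middle term~$\partial_2s\otimes\partial_0s$ of~$\Delta s$ vanishes in
normalised chains. If the~$b_\rho$ are primitive $2$-chains, then the binomial
formula and the absence of torsion give
\begin{equation}\label{diagonal}
  \Delta\,b^{[m]}=\sum_{m'+m''=m}b^{[m']}\otimes b^{[m'']}.
\end{equation}
The same formula, with $y_m$ in place of~$b^{[m]}$, defines the diagonal
of~$\Z(\Sigma)$ dual to the product of~$R[\Sigma]$.

Now let $X$ be an open toric subvariety of~$(\mathbf P^1)^r$, and let $(x_i)$ be
the standard basis. Then each~$x_\rho$ is of the form~$\pm x_i$, and the
loop~$c_i$ is null-homotopic in~$X_\rho$ by~\eqref{chart}. In other words, there is
a $2$-simplex~$s$ in~$X_\rho$ with~$\partial_0s=c_i$ whose other two edges are
constant. The chain~$b_\rho=\pm s$ is primitive and satisfies~\eqref{b}.
Since the~$c_i$ are primitive, $\phi$ is a morphism of coalgebras for the
diagonal of~$\Ll$ dual to the product of~$\Lu$. Together with~\eqref{diagonal} and
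the multiplicativity of~$\Delta$ on each~$C(X_\sigma)$, this shows that $\Phi$ is a
morphism of coalgebras. Hence $\Phi^*$ is multiplicative.

\section{Proof of Theorem~\protect\ref{formal}}

The statement does not depend on the model for~$ET$. We take the usual one,
$ET=(\C^\infty\setminus0)^r$ with the direct limit topology, and read $\C^\infty$
as the polynomial ring~$\C[z]$. Then $ET$ is a commutative topological monoid, on
which $T$ acts as the subgroup of constants. Put
$Y_{\Sigma'}=(ET\times X_{\Sigma'})/T$ for each subfan~$\Sigma'$. For a
cone~$\sigma$, the space~$Y_\sigma$ is the quotient of a commutative topological
monoid by a subgroup, hence such a monoid itself. Faces of~$\sigma$ again give
submonoids.

By~\eqref{chart}, the space~$ET\times X_\sigma$ is aspherical with fundamental
group~$N/N_\sigma$. The homotopy sequence of the principal
$T$-bundle~$ET\times X_\sigma\to Y_\sigma$ shows that $\pi_2(Y_\sigma)=N_\sigma$,
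naturally in~$\sigma$, and that all other homotopy groups vanish. Thus $Y_\sigma$ is
weakly equivalent to~$(\C\mathbf P^\infty)^{\dim\sigma}$,
and $H_2(Y_\sigma)=N_\sigma$.

This time let $b_\rho$ be a $2$-simplex in~$Y_\rho$ which is constant at~$1$ on the
boundary and represents~$x_\rho\in\pi_2(Y_\rho)$. It is a primitive cycle.
By Lemma~\ref{divided} and~\eqref{diagonal},
\[
  \Psi\colon\Z(\Sigma)\to C(X_T),
  \qquad
  y_m\mapsto b^{[m]}\in C(Y_{\sigma(m)})
\]
is a morphism of differential coalgebras, where $\Z(\Sigma)$ has zero differential.

For a single cone~$\sigma$, it induces a ring
homomorphism~$H^*(Y_\sigma;\Z)\to\Z[\sigma]$ between polynomial rings generated in
degree~$2$. This homomorphism is bijective in degree~$2$ because the classes of
the~$b_\rho$, $\rho$ a ray of~$\sigma$, form a basis of~$H_2(Y_\sigma)$. So it is an
isomorphism. As the homology groups on both sides are free of finite rank,
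$\Z(\sigma)\to C(Y_\sigma)$ is a quasi-isomorphism. By Lemma~\ref{gluing}, the same
holds for~$\Psi$. Transposing as at the end of Section~\ref{proof-module}, we
obtain a quasi-isomorphism of differential algebras~$C^*(X_T)\to R[\Sigma]$.

\begin{thebibliography}{99}

\bibitem{BBP:04}
I.~V. Baskakov, V.~M. Buchstaber and T.~E. Panov,
Cellular cochain algebras and torus actions,
\emph{Russian Math. Surveys} \textbf{59} (2004), 562--563.

\bibitem{Cartan:55}
H.~Cartan,
Puissances divis\'ees,
\emph{S\'eminaire Henri Cartan} \textbf{7} (1954/55), expos\'e~7.

\bibitem{EilenbergMacLane:53}
S.~Eilenberg and S.~Mac\,Lane,
On the groups $H(\Pi,n)$,~I,
\emph{Ann. of Math.} \textbf{58} (1953), 55--106.

\bibitem{EilenbergMoore:66}
S.~Eilenberg and J.~C. Moore,
Homology and fibrations~I,
\emph{Comment. Math. Helv.} \textbf{40} (1966), 199--236.

\bibitem{Franz:03}
M.~Franz,
On the integral cohomology of smooth toric varieties,
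arXiv:math/0308253 (2003).

\bibitem{Franz:06}
M.~Franz,
The integral cohomology of toric manifolds,
\emph{Proc. Steklov Inst. Math.} \textbf{252} (2006), 53--62.

\bibitem{Franz:21}
M.~Franz,
The cohomology rings of smooth toric varieties and quotients of moment-angle
complexes,
\emph{Geom. Topol.} \textbf{25} (2021), 2109--2144; arXiv:1907.04791.

\bibitem{FranzFu:21}
M.~Franz and X.~Fu,
Cohomology of smooth toric varieties: naturality,
arXiv:2104.03825 (2021).

\bibitem{Fulton:93}
W.~Fulton,
\emph{Introduction to toric varieties},
Princeton University Press, 1993.

\bibitem{Hatcher:02}
A.~Hatcher,
\emph{Algebraic topology},
Cambridge University Press, 2002.

\bibitem{NotbohmRay:05}
D.~Notbohm and N.~Ray,
On Davis--Januszkiewicz homotopy types~I; formality and rationalisation,
\emph{Algebr. Geom. Topol.} \textbf{5} (2005), 31--51.

\bibitem{Panov:15}
T.~E. Panov,
On the cohomology of quotients of moment-angle complexes,
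arXiv:1506.06875 (2015).

\bibitem{SolomadinTouze:26}
G.~Solomadin and A.~Touz\'e,
On formality of diagrams of Eilenberg--MacLane spaces,
arXiv:2604.22435 (2026).

\bibitem{Tate:57}
J.~Tate,
Homology of Noetherian rings and local rings,
\emph{Illinois J. Math.} \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
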